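\documentclass[onecolumn,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PRC}{P_{\mathrm{RC}}}
\newcommand{\Popt}{P_{\mathrm{opt}}}
\newcommand{\Rc}{R_{\mathrm{crit}}}
\newcommand{\Esp}{E_{\mathrm{sp}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bY}{\bm{Y}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Exact Asymptotics for the Random Coding\\ Error Probability at All Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
The error probability of a random code is known up to a factor $1+o(1)$ when the rate is fixed and the memoryless channel satisfies some exponential moment conditions. The known formulas break down as the rate approaches the critical rate or the mutual information. This paper removes both restrictions. We give one explicit formula whose relative error vanishes uniformly over all code sizes, for every channel whose information density has finite variance. The channel may be lattice or nonlattice, and singular or nonsingular. Without any moment condition the formula remains valid outside a shrinking range of rates at the mutual information and above it. In that range we reduce the error probability to the distribution function of a single i.i.d.\ sum. We also show that random coding is optimal up to a constant factor for every finite channel with positive transition probabilities, at all but finitely many rates between the critical rate and the capacity.
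\end{abstract}

\section{Introduction}
How small an error probability can be achieved at a given block length is a basic question of channel coding. For a fixed error probability, the normal approximation of Polyanskiy, Poor and Verd\'u \cite{ppv} and Hayashi \cite{hayashi} answers it with a small absolute error. Practical error probabilities are very small, so one would prefer an approximation with a small \emph{relative} error. One would also like it to hold without first deciding whether the rate is to be regarded as fixed or as approaching the capacity.

For a fixed rate, the relative behavior of the random coding error probability $\PRC$ has a long history. Dobrushin \cite{dobrushin} treated strongly symmetric channels, and Gallager \cite{gallager_tight} treated rates below the critical rate. Altu\u{g} and Wagner \cite{aw_rc} obtained upper bounds with the correct polynomial prefactor. Honda \cite{honda1} determined $\PRC$ up to a factor $1+o(1)$ for nonsingular channels under a two-dimensional strongly nonlattice condition, and later covered the remaining lattice and singular cases \cite{honda2}. Both papers assume finite mutual information and exponential moments for the derivatives of a conditional cumulant generating function. Expansions of the random coding union bound are given in \cite{font}.

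For varying rates, Scarlett, Martinez and Guill\'en i F\`abregas \cite{scarlett} derived a saddlepoint approximation for finite channels. It is an asymptotic upper bound and is not tight. For example, below the critical rate of a nonlattice channel it exceeds $\PRC$ by a factor $\sqrt2$. Finding a computable and exact expression for varying rates was posed as a problem in \cite[Remark~3]{honda1}, and \cite{honda2} also deals only with fixed rates.

In this paper we solve this problem. Theorems \ref{thm_main} and \ref{thm_near} determine $\PRC$ up to a factor $1+o(1)$ for every memoryless channel, uniformly over all code sizes $M\ge2$, with no moment or lattice hypothesis. We then compare random codes with the best codes. The order of the optimal prefactor is known for symmetric channels \cite{dobrushin,aw_sym} and some related classes \cite{nakiboglu}. For asymmetric finite channels the sharp converse bounds \cite{aw_sp,nakiboglu} are restricted to constant composition codes. Theorem \ref{thm_opt} removes this restriction for channels with positive transition probabilities.

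The main idea is to condition on the received sequence and to prove a local limit theorem \emph{in mean square} over that sequence. No typical set is then needed, which is why the moment conditions disappear. Only a central limit theorem remains to be applied afterwards, and it replaces the bivariate expansions of \cite{honda1,honda2}.

\section{Preliminary}
Let $W$ be a memoryless channel between arbitrary measurable spaces, and let $(X,Y)$ be an input--output pair with $X\sim P_X$. As in \cite{honda1}, we suppose that $P_{XY}$ has a density $\nu$ with respect to $P_X\times P_Y$, so that maximum likelihood decoding is defined. Put
\[
L=\log\nu(X,Y),\qquad I=\E[L]\le\infty,\qquad V=\Var[L]\le\infty .
\]
The code has $M\ge2$ codewords of length $n$ with i.i.d.\ letters drawn from $P_X$, and ties are broken uniformly at random. Its average error probability is $\PRC=\PRC(n,M)$. We write
\[
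N=M-1,\qquad R=(\log N)/n .
\]
If $L$ is constant, then all codewords of positive likelihood tie, and $\PRC=1-(1-(1-p)^M)/(Mp)$ with $p=\e^{-nI}$. We exclude this trivial case throughout.

The standard normal density and upper tail are $\phi$ and $Q$. Complex powers are principal values. The letters $c,C$ denote positive constants independent of $n$ and $M$, and $f\asymp g$ means $cg\le f\le Cg$.

\subsection{Error Exponent}
For $\rho\in[0,1]$ let $\eta=1/(1+\rho)$. With $X'\sim P_X$, define
\[
G(y)=\E_{X'}[\nu(X',y)^\eta]\le1,\qquad Z=\log G(Y)-\eta L,\qquad
\Lambda(\rho)=\log\E[\e^{\rho Z}]=\log\E[G(Y)^{1+\rho}].
\]
Our $Z$ is the variable $Z(\eta)$ of \cite{honda1}. The random coding exponent is
\begin{equation}\label{exponent}
E_r(R)=-\min_{\rho\in[0,1]}\{\rho R+\Lambda(\rho)\}.
\end{equation}
Let $P_\rho$ be given by $\rd P_\rho/\rd P=\e^{\rho Z-\Lambda(\rho)}$. Under $P_\rho$, the conditional law of $X$ given $Y$ has density $\nu^\eta/G$ with respect to $P_X$. Define
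\[
A=\E_\rho[Z\mid Y],\qquad \mu_2=\E_\rho[\Var_\rho(L\mid Y)],\qquad v=\Var_\rho[A]+\eta^3\mu_2 .
\]
Since $\Var_\rho[Z]=\Var_\rho[A]+\eta^2\mu_2$, we have $v\le\Var_\rho[Z]\le(1+\rho)v$.

\subsection{Lattice and Nonlattice Distributions}
\begin{definition}
The channel is \emph{singular} if $L$ is almost surely a function of $Y$. In that case $Z=-L\le0$ and $\mu_2=0$. Let $L'$ be a copy of $L$ that is conditionally independent given $Y$ in the nonsingular case, and independent in the singular case. The \emph{span} $h$ is the largest positive number such that $L-L'\in h\mathbb Z$ almost surely. We set $h=0$ if there is no such number.
\end{definition}
In the nonsingular case put $d=\eta h$ and $\varphi(\xi)=\E_\rho[\e^{\im\xi Z}\mid Y]$. In the singular case put $d=h$ and $\varphi(\xi)=\E_\rho[\e^{\im\xi Z}]$. Expressions in $h$ and $d$ are understood as limits when $h=0$. The next lemma, proved in Appendix \ref{app_basic}, shows that the regularity we need is automatic.

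\begin{lemma}\label{lem_basic}
The following hold with constants independent of $\rho\in[0,1]$.
\begin{enumerate}
\item[(a)] $\E_\rho[\e^{\rho|Z|/2}]\le C$ and $\E_\rho[\e^{Z^+/4}]\le C$.
\item[(b)] For each $b<\infty$ there is $c_b>0$ such that $\E_\rho|\varphi(\xi)|^2\le1-c_b\xi^2$ for $|\xi|\le\min\{b,\pi/d\}$. Hence $v\ge c$, and $\mu_2\ge c$ in the nonsingular case.
\item[(c)] $\Lambda$ is continuous on $[0,1]$. On $(0,1]$ we have $\Lambda'=\E_\rho[Z]<0$ and $\Lambda''=v$. Moreover $-\Lambda'(0+)\ge I$.
\end{enumerate}
\end{lemma}

From now on $\rho$ is the unique minimizer in \eqref{exponent}, so it depends on $(n,M)$. It equals $1$ exactly when $R\le\Rc=-\Lambda'(1)$, and it equals $0$ only if $I\le R$. The number
\[
m=R+\E_\rho[Z]
\]
is zero if $0<\rho<1$, nonpositive if $\rho=1$, and nonnegative if $\rho=0$.

\section{Main Result}
Suppose that $\rho>0$ or $V<\infty$. For a normal variable $T$ with mean $nm$ and variance $nv$, define
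\[
J=\E\big[\min\{\e^{-\rho T},\e^{(1-\rho)T}\}\big]=J_\rho(m)+J_{1-\rho}(-m),\qquad
J_s(m)=\e^{s^2nv/2-snm}\,Q\big(s\sqrt{nv}-m\sqrt{n/v}\big).
\]
A factor of this type, with a different variance, appears in \cite{scarlett}. For $k\in\mathbb Z$ let
\[
\tau_k=2\pi k/d,\qquad \rho_k=\rho+\im\tau_k,\qquad \lambda_k=1+\rho_k,\qquad \chi_k=\E_\rho[\e^{\im\tau_kZ}].
\]
If $h=0$, only $k=0$ is used, with $\tau_0=0$. For a singular channel put $B_k=N^{\im\tau_k}\chi_k^n/\lambda_k$. For a nonsingular channel put
\[
\sigma^2=n\eta^2\mu_2,\qquad a=\frac{\Var_\rho[A]}{\eta^2\mu_2},\qquad
\beta_k=\frac n\sigma\,\overline{\chi_k}\,\E_\rho[(A-\E_\rho A)\e^{\im\tau_kZ}],\qquad
\gamma_k=\frac{\e^h-1}{\lambda_k(\e^d-1)}\Big(\frac d{\e^d-1}\Big)^{\rho_k},
\]
\[
B_k=\gamma_k\,(2\pi\sigma^2)^{-\rho_k/2}\sqrt{\frac{a+\eta}{1+\lambda_ka}}\;
N^{\im\tau_k}\chi_k^n\exp\Big(-\frac{\lambda_k\beta_k^2}{2(1+\lambda_ka)}\Big).
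\]
Here $nv=\sigma^2(a+\eta)$ and $B_0=\gamma_0\sqrt\eta\,(2\pi\sigma^2)^{-\rho/2}$. Our approximation is
\begin{equation}\label{Phat}
\hat P(n,M)=\e^{-nE_r(R)}\Bigg[\Gamma(2-\rho)B_0J+\frac1{\sqrt{2\pi nv}}\sum_{k\ne0}\frac{\Gamma(1-\rho_k)}{\rho_k}B_k\Bigg].
\end{equation}
All expectations in it are single-letter. The series is real and converges exponentially fast, and it is absent when $h=0$.

\begin{theorem}\label{thm_main}
For every channel and input distribution,
\begin{equation}\label{main}
\PRC(n,M)=(1+o(1))\hat P(n,M)\asymp B_0J\e^{-nE_r(R)}
\end{equation}
as $n\to\infty$, uniformly over all $M\ge2$ with $\rho\ge n^{-1/2}(\log n)^2$. If $V<\infty$, then \eqref{main} holds uniformly over all $M\ge2$.
\end{theorem}

The first assertion includes every fixed rate $0\le R<I$, even if $I=\infty$. The rates that it leaves out are covered by the next theorem.

\begin{theorem}\label{thm_near}
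Let $Z_1,\dots,Z_n$ be i.i.d.\ copies of $Z$. For every channel and input distribution,
\[
\PRC(n,M)=(1+o(1))\Pr[Z_1+\dots+Z_n+nR\ge0]
\]
as $n\to\infty$, uniformly over all $M\ge2$ with $\rho\le(\log n)^{-3}$.
\end{theorem}

For a finite channel, write $E_0(\alpha,P_X)=-\Lambda(\alpha)$ for all $\alpha\ge0$, and let
\[
E_0(\alpha)=\max_{P_X}E_0(\alpha,P_X),\qquad \Esp(R)=\sup_{\alpha\ge0}\{E_0(\alpha)-\alpha R\}.
\]
Let $\Popt(n,M)$ be the least average error probability of any code of length $n$ and size $M$.

\begin{theorem}\label{thm_opt}
Let $W$ be a finite channel with $W(y|x)>0$ for all $x,y$. Fix a positive rate $R$ below the capacity at which $\Esp$ is twice differentiable; this excludes only finitely many rates. Let $\rho=-\Esp'(R)$ and $M=\lceil\e^{nR}\rceil$. Then, for large $n$,
\[
\Popt(n,M)\ge c\,n^{-(1+\rho)/2}\e^{-n\Esp(R)}.
\]
If moreover $\rho<1$ and $P_X$ attains $E_0(\rho)$, then $\Popt\asymp\PRC\asymp n^{-(1+\rho)/2}\e^{-n\Esp(R)}$.
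\end{theorem}

We prove Theorem \ref{thm_main} in Sections \ref{sec_first}--\ref{sec_small}, Theorem \ref{thm_near} in Section \ref{sec_small}, and Theorem \ref{thm_opt} in Section \ref{sec_opt}.

\begin{remark}
Fix $R\in(\Rc,I)$. Then $\Gamma(2-\rho)J\sim\Gamma(1-\rho)/(\rho\sqrt{2\pi nv})$, and only the terms with $|\chi_k|=1$ survive in \eqref{Phat}. If $Z$ is nonlattice, only $k=0$ survives. We then recover \cite[Theorem~2]{honda1}, because $\sigma_{00}+\rho|\Sigma_{01}|/\mu_2=v/\eta$ in the notation of that paper. If $Z$ is lattice, the oscillating factor, written in \cite{honda2} as a Gaussian average, becomes an explicit Fourier series. When the rate varies, $Z$ can be nearly lattice, and $\chi_k^n$ and $\beta_k$ describe the transition between the two cases.
\end{remark}

\begin{remark}
For $R=\Rc+x/\sqrt n$ with $x$ bounded, \eqref{Phat} gives
\[
\PRC\sim B_0\,Q(x/\sqrt v)\,\e^{n(R+\Lambda(1))},
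\]
where $B_0$ and $v$ are evaluated at $\rho=1$. There $B_0=h\coth(h/4)/(4\sqrt{\pi n\mu_2})$ in the nonsingular case and $B_0=1/2$ in the singular case. At $x=0$ this agrees with \cite{honda2}. For a nonsingular channel with $V<\infty$ and $R\uparrow I$ at any speed, \eqref{Phat} gives
\[
\PRC\sim n^{-\rho/2}\,\e^{n\rho^2V/2}Q(\rho\sqrt{nV})\,\e^{-nE_r(R)}.
\]
\end{remark}

\begin{remark}
Theorem \ref{thm_near} has no Gaussian form in general. Let $\xi\ge0$ be any random variable, let $X$ be uniform on $\mathbb R/\mathbb Z$, and let $Y=(\xi,X+U)$ with $U$ uniform on $[0,\e^{-\xi}]$. Then $Z=-\xi$. Thus the distribution function of an arbitrary sum of nonnegative i.i.d.\ variables occurs, including sums with non-Gaussian stable limits.
\end{remark}

\section{First Asymptotic Expansion}\label{sec_first}
To prove a uniform statement it suffices to consider an arbitrary sequence of pairs $(n,M)$ with $n\to\infty$, and we may pass to subsequences. So we assume that $\rho\to\rho_\infty\in[0,1]$.

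We first record the sizes of the terms in \eqref{Phat}. Since $\e^{x^2/2}Q(x)\asymp\min\{1,1/x\}$ for $x\ge0$, and $J\in[1/2,1]$ for $\rho\in\{0,1\}$, we have
\[
J\asymp\omega:=\min\Big\{1,\frac1{\rho(1-\rho)\sqrt{nv}}\Big\}.
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{beta}
|\beta_k|^2\le na(1-|\chi_k|^2),\qquad\text{and also}\qquad |\chi_k|^n\le\e^{-n(1-|\chi_k|^2)/2}.
\end{equation}
Together with $|\lambda_ka|\le|1+\lambda_ka|$, this shows $|B_k|\le B_0$. By Stirling's formula, $\sum_{k\ne0}|\Gamma(1-\rho_k)/\rho_k|$ converges uniformly in $\rho\in[0,1]$. Therefore
\begin{equation}\label{noosc}
\hat P=(1+o(1))B_0J\e^{-nE_r(R)}\qquad\text{if }\rho_\infty\in\{0,1\}.
\end{equation}

Let $t=nR+\sum_iZ_i$, and let $\Pi$ be the conditional law of $t$ given $\bY=(Y_1,\dots,Y_n)$ under $P_\rho$. Let $\theta$ be an independent uniform variable on $[0,1]$. Define
\[
\kappa=\int_{(-\infty,t)}\e^{t'-t}\,\Pi(\rd t')+\theta\,\Pi(\{t\})\le1,\qquad
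F(t,y)=\e^{-\rho t}\big(1-\exp(-y\e^t)\big),
\]
\[
\cE=\E_\rho[F(t,\kappa)],\qquad \Theta(x)=\E_\rho[\e^{-\rho t};\,t\ge x].
\]
For a singular channel $\kappa=\theta$. We will often use the bound
\begin{equation}\label{Fbound}
F(t,y)\le y^\rho\min\{\e^{-\rho(t+\log y)},\e^{(1-\rho)(t+\log y)}\}.
\end{equation}
The next lemma uses the randomized pairwise error probability of Elkayam and Feder \cite{elkayam}. Its last part is a tilted form of the Verd\'u--Han argument \cite{verdu_han}.

\begin{lemma}\label{lem_rep}
We have $\e^{nE_r(R)}\PRC=(1+O(1/n))\cE+O(n^{-2})\one\{\rho=1\}$. Moreover, for every real $x$,
\begin{equation}\label{VH}
\cE\ge\Theta(x)-\e^{-(1+\rho)x}.
\end{equation}
\end{lemma}
\begin{proof}
Break ties by independent uniform labels, and let $\theta$ be the label of the sent codeword. Given this codeword, $\bY$ and $\theta$, each competitor wins independently with probability $U=p_++\theta p_0$. Here $p_+$ and $p_0$ are the probabilities of a larger and of an equal likelihood. Thus $\PRC=\E[1-(1-U)^N]$.

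On codewords of positive likelihood, the density of $P_X^n$ with respect to $P_\rho(\cdot\mid\bY)$ is $\e^t/N$, and a larger likelihood means a smaller $t$. Hence $NU=\kappa\e^t$. Also $\rd P^n/\rd P_\rho^n=\e^{-nE_r(R)-\rho t}$. So $\e^{-nE_r(R)}\cE=\E[1-\e^{-NU}]$.

For $0\le x\le N$,
\[
0\le\e^{-x}-(1-x/N)^N\le x^2\e^{-x}/N\le(1-\e^{-x})/N .
\]
This proves the first claim when $N\ge n$. When $N<n$ and $n$ is large, we have $\rho=1$ and $m\le-\Rc/2$. The error is then at most $\E_\rho[\e^{-t}\min\{1,\e^{2t}\}]=\E_\rho[\e^{-|t|}]$, which is $O(n^{-2})$ by a fourth moment bound.

Given $\bY$, the variable $\kappa\e^t$ is the randomized distribution function of the finite measure $\e^t\Pi(\rd t)$. It therefore maps $\e^t\Pi(\rd t)\rd\theta$ to Lebesgue measure on an interval starting at $0$. Thus $\E_\rho[\e^t\exp(-\kappa\e^t)]\le1$, which gives \eqref{VH}.
\end{proof}

When $\rho=1$ we have $B_0J\ge cn^{-1/2}$. So for Theorem \ref{thm_main} it remains to show that
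\begin{equation}\label{goal}
\cE=(1+o(1))\e^{nE_r(R)}\hat P\asymp B_0J.
\end{equation}
We use the following functions of Beurling and Selberg.

\begin{proposition}[see \cite{vaaler}]
For every bounded interval $K$ and $b>0$ there are continuous integrable functions $f_-\le\one_K\le f_+$ such that $\int|f_\pm-\one_K|=2\pi/b$ and the Fourier transforms $\int f_\pm(x)\e^{-\im\xi x}\rd x$ vanish for $|\xi|>b$.
\end{proposition}

Let a hat on a measure or density denote its characteristic function. By Fourier inversion, any probability measure $\Pi$ and any bounded density $p$ satisfy
\begin{align}
\Pi(K)&\le\Big(\frac{|K|}{2\pi}+\frac1b\Big)\int_{-b}^b|\hat\Pi|\,\rd\xi,\label{S1}\\
\Big|\Pi(K)-\int_Kp\Big|&\le\frac{2\pi}b\|p\|_\infty+\Big(\frac{|K|}{2\pi}+\frac1b\Big)\int_{-b}^b|\hat\Pi-\hat p|\,\rd\xi.\label{S2}
\end{align}

In the rest of this section and in Section \ref{sec_second} we assume $\rho_\infty>0$, and constants may depend on $\rho_\infty$. By Lemma \ref{lem_basic}, every moment of $Z$ is then bounded and $v\asymp1$.

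For a nonsingular channel, let $\bar t=nR+\sum_iA_i$ be the mean of $\Pi$, and let $p$ be the normal density with mean $\bar t$ and variance $\sigma^2\asymp n$. Let $\ell$ be Lebesgue measure if $h=0$. If $h>0$, let $\ell$ be $d$ times counting measure on the coset of $d\mathbb Z$ that carries $\Pi$.

\begin{lemma}\label{lem_llt}
Let $\epsilon=\sigma\sup_K|\Pi(K)-\int_Kp\,\rd\ell|$, where $K$ ranges over intervals of length at most $1$. Then $\E_\rho[\epsilon^2]\to0$. For a singular channel the same holds with $\Pi$ replaced by the unconditional law of $t$, and with $\bar t=nm$ and $\sigma^2=nv$.
\end{lemma}

The proof is in Appendix \ref{app_llt}. Integrating by parts on unit intervals, we obtain for any smooth $H$
\begin{equation}\label{BV}
\Big|\int H\,\rd\Pi-\int Hp\,\rd\ell\Big|\le\frac\epsilon\sigma\int(|H|+2|H'|)\,\rd t.
\end{equation}

\begin{lemma}\label{lem_first}
Let the channel be nonsingular. Write $u=t-\log\sigma$, $z=(t-\bar t)/\sigma$ and $g_\theta=d\theta+d/(\e^d-1)$. Then
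\begin{equation}\label{first}
\sigma^\rho\cE=\E_\rho\Big[\frac1\sigma\int F(u,g_\theta\phi(z))\,\phi(z)\,\ell(\rd t)\Big]+o(\omega).
\end{equation}
\end{lemma}
\begin{proof}
We have $\sigma^\rho F(t,\kappa)=F(u,\sigma\kappa)$. Apply Lemma \ref{lem_llt} on the unit intervals to the left of $t$, and use $|p'|\le\sigma^{-2}$. This gives, uniformly in $t$ and $\theta$,
\[
|\sigma\kappa-g_\theta\phi(z)|\le y_0:=C(\epsilon+1/\sigma).
\]
The function $F(u,\cdot)$ is increasing and concave and vanishes at $0$. So replacing $\sigma\kappa$ by $g_\theta\phi(z)$ changes $F$ by at most $F(u,y_0)$. Unit intervals have $\Pi$-measure at most $C(1+\epsilon)/\sigma$. Hence \eqref{Fbound} gives $\int F(u,y_0)\Pi(\rd t)\le Cy_0^\rho(1+\epsilon)\omega$, whose expectation is $o(\omega)$.

Now let $H(t)=F(u,g_\theta\phi(z))$. Logarithmic differentiation gives $|H'|\le(1+|z|/\sigma)H$. Using $1-\e^{-x}\le x$ for $u\le0$ and $1-\e^{-x}\le x^{\rho/2}$ for $u>0$, we get
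\begin{equation}\label{Hbound}
H\le C\phi(z)^{\rho/2}\min\{\e^{-\rho u/2},\e^{(1-\rho)u}\}.
\end{equation}
Thus $\int(H+2|H'|)\rd t\le C\min\{\sigma,1/(1-\rho)\}\le C\sigma\omega$. Now \eqref{BV} and Lemma \ref{lem_llt} give \eqref{first}.
\end{proof}

\section{Second Asymptotic Expansion}\label{sec_second}
We now average over $\bY$ and prove \eqref{goal} for $\rho_\infty>0$. The oscillating terms are evaluated by the following lemma, proved in Appendix \ref{app_clt}.

\begin{lemma}\label{lem_clt}
Let the channel be nonsingular, $0<\rho_\infty<1$ and $\zeta=\bar t/\sigma$. For each fixed $k$,
\[
\E_\rho\big[\e^{\im\tau_k\sum_iZ_i}\,\e^{-\lambda_k\zeta^2/2}\big]
=\frac{\chi_k^n}{\sqrt{1+\lambda_ka}}\exp\Big(-\frac{\lambda_k\beta_k^2}{2(1+\lambda_ka)}\Big)+o(1).
\]
\end{lemma}

\emph{(i) Nonsingular, $\rho_\infty<1$.}
Here $m=0$, $\omega\asymp1/\sigma$ and $z=-\zeta+(u+\log\sigma)/\sigma$. The derivative in $z$ of $F(u,g_\theta\phi(z))\phi(z)$ is at most $2|z|\phi(z)F$ in absolute value. By \eqref{Hbound} this decays exponentially in $|u|$, uniformly in $z$. So we may replace $z$ by $-\zeta$ in \eqref{first} at a cost of $O(\sigma^{-2}\log\sigma)$.

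The resulting integral is bounded above, and it is bounded below by a positive constant when $\zeta$ is bounded. Since $\zeta$ has mean zero and bounded variance, $\cE\asymp\sigma^{-1-\rho}\asymp B_0J$.

For $0<\mathrm{Re}\,s<1$ we have $\int_{\mathbb R}\e^{-su}(1-\exp(-y\e^u))\rd u=y^s\Gamma(1-s)/s$. Poisson summation therefore gives
\begin{equation}\label{poisson}
\int F(t-x,y)\,\ell(\rd t)=\sum_k\frac{\Gamma(1-\rho_k)}{\rho_k}\,y^{\rho_k}\e^{\im\tau_k(t-x)},
\end{equation}
where $t$ on the right is any point of the coset. Since $d\lambda_k=h+2\pi\im k$, direct integration gives $\int_0^1g_\theta^{\rho_k}\rd\theta=\gamma_k$. Hence
\[
\sigma^{1+\rho}\cE=\sum_k\frac{\Gamma(1-\rho_k)}{\rho_k}\,\gamma_k\,(N/\sigma)^{\im\tau_k}\,
\E_\rho\big[\e^{\im\tau_k\sum_iZ_i}\phi(\zeta)^{\lambda_k}\big]+o(1).
\]
The series converges uniformly, so Lemma \ref{lem_clt} can be applied term by term. With $nv=\sigma^2(a+\eta)$ we obtain
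\begin{equation}\label{interior}
\cE=\frac1{\sqrt{2\pi nv}}\sum_k\frac{\Gamma(1-\rho_k)}{\rho_k}B_k+o(B_0J).
\end{equation}
This is \eqref{goal}, because $J\sim1/(\rho(1-\rho)\sqrt{2\pi nv})$.

\emph{(ii) Nonsingular, $\rho_\infty=1$.}
Here $1/\sigma=o(\omega)$. For bounded $y$,
\begin{equation}\label{linear}
F(u,y)=y\e^{(1-\rho)u}\one\{u<0\}+O(\e^{-|u|/2}).
\end{equation}
Substitute this in \eqref{first}. The new integrand has bounded total variation, so $\ell$ may be replaced by Lebesgue measure. Both steps cost $O(1/\sigma)$, and we get
\[
\sigma^\rho\cE=\frac{\E[g_\theta]}{2\sqrt\pi}\,\E_\rho\Big[\Psi\Big(\frac{\bar t-\log\sigma}\sigma\Big)\Big]+o(\omega),\qquad
\Psi(x)=\int_{x+z<0}\e^{(1-\rho)\sigma(x+z)}\frac{\e^{-z^2}}{\sqrt\pi}\,\rd z.
\]
The function $\Psi$ is the convolution of a normal density with a function of supremum $1$ and integral $1/((1-\rho)\sigma)$. Hence $|\Psi|,|\Psi'|\le C\omega$.

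By the central limit theorem and $\eta\to1/2$, the law of $(\bar t-\log\sigma-nm)/\sigma$ is within $o(1)$, in the bounded Lipschitz metric, of the centered normal law with variance $a+\eta-1/2$. Therefore
\[
\E_\rho[\Psi]=\E[\e^{(1-\rho)T};\,T<0]+o(\omega)=J+o(\omega).
\]
Since $\sigma^\rho B_0=\E[g_\theta]/(2\sqrt\pi)+o(1)$, we have $\cE\sim B_0J$. Now \eqref{goal} follows from \eqref{noosc}.

\emph{(iii) Singular.}
Here $\cE=\E_\rho[H(t)]$ with $H(t)=\int_0^1F(t,\theta)\rd\theta$, and $|H'|\le H$. If $\rho_\infty<1$, then $H$ decays exponentially in $|t|$. So Lemma \ref{lem_llt} and \eqref{BV} give $\sqrt{2\pi nv}\,\cE=\int H\rd\ell+o(1)\asymp1$. We have $\int_0^1\theta^{\rho_k}\rd\theta=1/\lambda_k$, and $\e^{\im\tau_kt}=N^{\im\tau_k}\chi_k^n$ almost surely. Thus \eqref{poisson} gives \eqref{interior}.

If $\rho_\infty=1$, then \eqref{linear} and the Berry--Esseen theorem give $\cE=J/2+O(n^{-1/2})\sim B_0J$. In both cases \eqref{goal} holds.

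\section{Rates Near the Mutual Information}\label{sec_small}
We now assume $\rho_\infty=0$. The moments of $Z$ may then be unbounded. The next two lemmas are proved in Appendices \ref{app_mid} and \ref{app_low}.

\begin{lemma}\label{lem_mid}
Suppose $\rho\to0$ and $\rho\ge n^{-1/2}(\log n)^2$. Uniformly for $|x|\le2\log n$,
\[
\Theta(x)=(1+o(1))\e^{-\rho x}J,\qquad \E_\rho[\e^{-|t-x|/2}]=o(J).
\]
\end{lemma}

\begin{lemma}\label{lem_low}
Suppose $\rho\le(\log n)^{-3}$, and let $x=100\log n$. Then
\[
\Theta(0)\ge cn^{-48},\qquad \Theta(-x)\le(1+o(1))\Theta(x)+o(n^{-48}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_near}]
By \eqref{VH}, \eqref{Fbound} and $\kappa\le1$,
\[
\Theta(x)-\e^{-x}\le\cE\le\Theta(-x)+\e^{-x/2}.
\]
Since $\Theta$ is nonincreasing, Lemma \ref{lem_low} gives $\cE\sim\Theta(0)$. The theorem follows from Lemma \ref{lem_rep} and $\Pr[t\ge0]=\e^{-nE_r(R)}\Theta(0)$.
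\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Section \ref{sec_second} and \eqref{noosc}, it remains to show $\cE\sim B_0J$ when $\rho\to0$.

Suppose first that $\rho\ge n^{-1/2}(\log n)^2$. Lemma \ref{lem_basic}(a) gives $v\le C\rho^{-2}$, so $J\ge cn^{-1/2}$. For a singular channel, $B_0\to1$ and
\[
\int_0^1F(t,\theta)\rd\theta=\e^{-\rho t}\one\{t\ge0\}+O(\e^{-|t|/2}),
\]
so Lemma \ref{lem_mid} gives the claim.

For a nonsingular channel, $c\le\mu_2\le C\rho^{-2}$ gives $B_0\sim n^{-\rho/2}$. Taking $x=\log(\sqrt n/\rho)$ in \eqref{VH} and using Lemma \ref{lem_mid}, we get
\[
\cE\ge(1+o(1))n^{-\rho/2}J-\rho\,n^{-(1+\rho)/2}=(1+o(1))B_0J.
\]
For the upper bound let $S=\sqrt n\sup_{|K|\le1}\Pi(K)$, so that $\kappa\le2S/\sqrt n$. Apply \eqref{S1} with $b=\min\{1,\pi/h\}$. Minkowski's inequality and Lemma \ref{lem_basic}(b) then give $\E_\rho[S^2]\le C$. Define $x$ by $\e^{-x}=2\rho^{-4}/\sqrt n$. By \eqref{Fbound} and Lemma \ref{lem_mid}, the event $S\le\rho^{-4}$ contributes to $\cE$ at most
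\[
\E_\rho[F(t,\e^{-x})]\le\Theta(x)+\e^{-\rho x}\E_\rho[\e^{-|t-x|/2}]=(1+o(1))n^{-\rho/2}J.
\]
Conditioning on $\bY$ and using \eqref{Fbound} again, the complementary event contributes at most
\[
C\rho^{-1}n^{-(1+\rho)/2}\,\E_\rho[S^{1+\rho};\,S>\rho^{-4}]\le C\rho\,n^{-(1+\rho)/2}=o(B_0J).
\]
This proves the first assertion of the theorem.

Finally suppose $V<\infty$ and $\rho<n^{-1/2}(\log n)^2$. Then $\cE\sim\Theta(0)$ by the preceding proof. Jensen's inequality applied to $G(Y)=\E[\e^{-(1-\eta)L}\mid Y]$ gives $|Z|\le Z_*:=|L|+\E[|L|\mid Y]$, and $Z_*$ is square integrable. Both $Z^2\e^{\rho Z}$ and $\rho|Z|^3\e^{\rho Z}$ are dominated by $Z_*^2+C\e^{3L^-/4}$, which is integrable (see Appendix \ref{app_basic}). Hence $Z^2$ is uniformly integrable under the measures $P_\rho$, and $\rho\,\E_\rho|Z|^3\to0$. In particular $v\asymp1$ and $B_0\to1$.

The Kolmogorov distance between the law of $t$ and the normal law with the same mean and variance is $o(1)$ by Lindeberg's theorem. It is also $o(1/(\rho\sqrt n))$ by the Berry--Esseen theorem, so it is $o(\omega)$. Changing the variance to $nv$ adds $O(\rho)=o(\omega)$. Since $\e^{-\rho t}\one\{t\ge0\}$ has total variation at most $2$, we obtain $\Theta(0)=\E[\e^{-\rho T};T\ge0]+o(\omega)\sim J$.
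\end{proof}

\section{Comparison with Optimal Codes}\label{sec_opt}
We prove Theorem \ref{thm_opt}. Each codeword is tested against its own product output distribution, as in \cite{sgb,aw_sp}, and the test is evaluated by the Berry--Esseen theorem, as in \cite{nakiboglu}. The new point is that these distributions can be combined at a constant cost. We do this with a weighted Shtarkov sum \cite{shtarkov}, which plays the role of the net of Tomamichel and Tan \cite{tt}.

The function $\Esp$ is definable in the real exponential field, which is o-minimal \cite{wilkie}. A definable function of one variable is $C^2$ outside a finite set \cite{dries}. This proves the finiteness claim.

Let $w=\min_{x,y}W(y|x)$ and $\bar\alpha=3R^{-1}\log(1/w)$. We write $s=1/(1+\alpha)$. Let $\mathcal Q$ be the set of output distributions with all entries at least $w$, equipped with the Euclidean norm.

\emph{Step 1: Quadratic bounds.}
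For small $|x|$,
\[
E_0(\alpha)-\alpha R\le\Esp(R+x)+\alpha x\le\Esp(R)+(\alpha-\rho)x+Cx^2.
\]
Taking $x$ to be a small multiple of $\rho-\alpha$ gives
\begin{equation}\label{quad}
E_0(\alpha)-\alpha R\le\Esp(R)-c(\alpha-\rho)^2,\qquad 0\le\alpha\le\bar\alpha.
\end{equation}
Since $E_0\le\log(1/w)$ and $\Esp(R)>0$, the supremum defining $\Esp(R)$ is attained in $(0,\bar\alpha)$. By \eqref{quad} it is attained at $\rho$.

Define $q_{\alpha,P}\in\mathcal Q$ by $q_{\alpha,P}(y)=\e^{E_0(\alpha,P)}(\sum_xP(x)W(y|x)^s)^{1+\alpha}$. Let $q_\alpha$ be this distribution for some $P$ attaining $E_0(\alpha)$. Gallager's optimality condition \cite[Theorem 5.6.5]{gallager_book} states that
\begin{equation}\label{kkt}
\sum_yW(y|x)^sq_\alpha(y)^{1-s}\ge\e^{-sE_0(\alpha)}\qquad\text{for all }x.
\end{equation}
Let $P^*$ be the distribution chosen at $\alpha=\rho$. The smooth function $E_0(\alpha,P^*)-\alpha R$ has its maximum $\Esp(R)$ at $\rho$. Hence $E_0(\alpha)-E_0(\alpha,P^*)\le C(\alpha-\rho)^2$. Averaging \eqref{kkt} over $P^*$ gives
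\[
\sum_yq_{\alpha,P^*}(y)^sq_\alpha(y)^{1-s}\ge1-C(\alpha-\rho)^2.
\]
For $\alpha\in[\rho/2,\bar\alpha]$, the left side is at most $1-c\|q_{\alpha,P^*}-q_\alpha\|^2$ by strong concavity of the logarithm on $[w,1]$. Since $q_{\alpha,P^*}$ is smooth in $\alpha$, we get
\begin{equation}\label{calm}
\|q_\alpha-q_\rho\|\le C|\alpha-\rho|,\qquad 0\le\alpha\le\bar\alpha,
\end{equation}
where the range $\alpha<\rho/2$ is trivial.

\emph{Step 2: An output distribution for each codeword.}
For a codeword $\bm x$ define
\[
\Phi(\alpha,q)=-\frac{1+\alpha}n\sum_i\log\sum_yW(y|x_i)^sq(y)^{1-s},\qquad
r(q)=R-\delta_n-c_0\|q-q_\rho\|^2,\qquad \delta_n=\frac{\frac12\log n+K}n.
\]
The constant $K$ is chosen last. The constant $c_0>0$ is small, so that $r\ge R/2$ for large $n$. The function $\Phi(\alpha,q)-\alpha r(q)$ is concave in $\alpha\in[0,\bar\alpha]$ and convex in $q\in\mathcal Q$. If $c_0$ is small enough, \eqref{quad}--\eqref{calm} show that its value at $q=q_\alpha$ is at most
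\[
E_n:=\Esp(R)+\rho\delta_n+C\delta_n^2 .
\]
By the minimax theorem there is $q=q_{\bm x}\in\mathcal Q$ such that $\Phi(\alpha,q)-\alpha r(q)\le E_n$ for all $\alpha\in[0,\bar\alpha]$.

Let $\alpha$ maximize the left side. Since $\Phi(0,q)=0$ and $\Phi\le\log(1/w)$, we have $\alpha<\bar\alpha$. Thus $\partial_\alpha\Phi\le r(q)$, with equality unless $\alpha=0$. Let $\tilde W$ be the product distribution proportional to $W^n(\cdot|\bm x)^s(q^n)^{1-s}$. Direct differentiation gives
\[
D(\tilde W\|q^n)=n\,\partial_\alpha\Phi\le nr(q),\qquad
D(\tilde W\|W^n(\cdot|\bm x))=n(\Phi-\alpha\,\partial_\alpha\Phi)\le nE_n.
\]

Under $\tilde W$, the variable $\log(W^n(\cdot|\bm x)/q^n)$ is a sum of independent terms bounded by $\log(1/w)$. Let $\mathcal B$ be the event that it is within $K_1$ of its mean. For a large constant $K_1$ we have $\tilde W(\mathcal B)\ge c_1/\sqrt n$, where $K_1$ and $c_1$ depend only on $w$. This follows from the Berry--Esseen theorem if the standard deviation exceeds $K_1/2$, and from Chebyshev's inequality otherwise. On $\mathcal B$,
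\begin{equation}\label{onB}
\tilde W\le\e^{nr(q)+K_1}q^n,\qquad \tilde W\le\e^{nE_n+K_1}W^n(\cdot|\bm x).
\end{equation}

\emph{Step 3: Combining the tests.}
We claim that
\[
S_n:=\sum_{\bm y}\max_{q\in\mathcal Q}q^n(\bm y)\e^{-c_0n\|q-q_\rho\|^2}\le C.
\]
If $\bm y$ has type $\tau$, then $q^n(\bm y)=\tau^n(\bm y)\e^{-nD(\tau\|q)}$. By Pinsker's inequality the summand is therefore at most $\tau^n(\bm y)\e^{-cn\|\tau-q_\rho\|^2}$. Types with $\|\tau-q_\rho\|>w/2$ contribute an exponentially small amount. For the other types, Stirling's formula bounds the $\tau^n$-probability of the type class by $Cn^{-(|\mathcal Y|-1)/2}$, where $\mathcal Y$ is the output alphabet. What remains is a Riemann sum of a Gaussian function in dimension $|\mathcal Y|-1$, which is bounded.

Consider any code with codewords $\bm x_j$ and disjoint decoding regions $D_j$. Then
\[
\sum_jq_{\bm x_j}^n(D_j)\,\e^{-c_0n\|q_{\bm x_j}-q_\rho\|^2}\le S_n .
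\]
So at least half of the messages satisfy $q_{\bm x_j}^n(D_j)\le2S_n\e^{-nr(q_{\bm x_j})-K}/\sqrt n$. If $K$ is large, \eqref{onB} gives $\tilde W(\mathcal B\cap D_j)\le c_1/(2\sqrt n)$ for these messages. Hence
\[
W^n(D_j^c|\bm x_j)\ge\frac{c_1}{2\sqrt n}\,\e^{-nE_n-K_1}\ge c\,n^{-(1+\rho)/2}\e^{-n\Esp(R)}.
\]
This proves the lower bound.

Now let $\rho<1$ and let $P_X$ attain $E_0(\rho)$. Then $\rho$ is the minimizer in \eqref{exponent} and $E_r(R)=\Esp(R)$. The channel is nonsingular, since otherwise positivity of $W$ would force $\nu=1$ and $E_0(\rho)=0$. The rate $n^{-1}\log(M-1)$ differs from $R$ by an exponentially small amount. So Theorem \ref{thm_main} gives $\PRC\asymp n^{-(1+\rho)/2}\e^{-n\Esp(R)}$. Since $\Popt\le\PRC$, the proof is complete.\hfill$\square$

\section{Conclusion}
We determined the random coding error probability of every memoryless channel with a relative error that vanishes uniformly in the code size. When the information density has finite variance, one explicit formula covers all rates. We have not estimated the speed of convergence. For optimal codes we obtained only the order of the prefactor. Its constant, the finitely many exceptional rates, and channels with zero transition probabilities are not settled here.

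\appendix
\subsection{Proof of Lemma \ref{lem_basic}}\label{app_basic}
(a) We have $\Pr[L\le-x\mid Y]\le\e^{-x}$, so $\E[\e^{3L^-/4}\mid Y]\le4$. Also $Z\le\eta L^-$ and $\rho\eta\le1/2$. Hence both $\e^{\rho Z+\rho|Z|/2}$ and $\e^{\rho Z+Z^+/4}$ are at most $\e^{3L^-/4}$. Finally, $\Lambda(1)\le\Lambda(\rho)\le0$ by monotonicity of power means.

(b) We have $1-\E_\rho|\varphi(\xi)|^2=\E_\rho[1-\cos\xi'(L-L')]$, where $\xi'=\eta\xi$ in the nonsingular case and $\xi'=\xi$ in the singular case. In the nonsingular case, the tilted density of the two inputs and the output with respect to $P_X\times P_X\times P_Y$ is
\[
\e^{-\Lambda}G(y)^{\rho-1}\nu(x,y)^\eta\nu(x',y)^\eta\ge\min\{1,\nu(x,y)\}\min\{1,\nu(x',y)\}.
\]
In the singular case $\rd P_\rho/\rd P\ge\e^{-L}$. In both cases, the tilted law of $L-L'$ dominates a fixed finite measure $\Upsilon$ that is equivalent to the untilted law. The function $\int(1-\cos\xi'x)\Upsilon(\rd x)$ is continuous, is positive for $0<|\xi'|\le\pi/h$, and is at least $c\xi'^2$ near $0$. This proves the bound. The lower bounds on the variances follow from $1-\cos x\le x^2/2$.

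(c) Continuity follows by dominated convergence. For $\rho>0$, differentiation gives
\[
\partial_\rho\log G^{1+\rho}=A,\qquad \partial_\rho A=\eta^3\Var_\rho(L\mid Y).
\]
By the conditional bounds in (a), $G^{1+\rho}\E_\rho[Z^2\mid Y]=\E[Z^2\e^{\rho Z}\mid Y]\le C\rho^{-2}$. So $\E[G^{1+\rho}]$ can be differentiated twice under the expectation, which gives $\Lambda'=\E_\rho[A]$ and $\Lambda''=v$. The variable $-A$ is the divergence of $P_\rho(\cdot\mid Y)$ from $P_X$. It is not identically zero, because $L$ is not constant, so $\Lambda'<0$. As $\rho\downarrow0$ we have $-Z\e^{\rho Z}\to L$ pointwise, and $-Z\e^{\rho Z}\ge-L^-\e^{L^-/2}$. Fatou's lemma gives $-\Lambda'(0+)\ge I$.\hfill$\square$

\subsection{Proof of Lemma \ref{lem_llt}}\label{app_llt}
We treat the nonsingular case; the singular case is the same without conditioning. Let $\tilde Z$ be a conditionally independent copy of $Z$ given $Y$. For fixed $x$,
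\[
\E_\rho|\hat\Pi(x/\sigma)-\hat p(x/\sigma)|^2
=\big(\E_\rho\,\e^{\im x(Z-\tilde Z)/\sigma}\big)^n
-2\e^{-x^2/2}\,\mathrm{Re}\big(\E_\rho\,\e^{\im x(Z-A)/\sigma}\big)^n+\e^{-x^2}.
\]
The variables $Z-\tilde Z$ and $Z-A$ have mean zero, variances $2\sigma^2/n$ and $\sigma^2/n$, and bounded third moments. So the right side tends to zero.

Fix $b$ and let $b'=\min\{b,\pi/d\}$. Lemma \ref{lem_basic}(b) gives $\E_\rho|\hat\Pi(x/\sigma)|^2\le\e^{-cx^2}$ for $|x|\le b'\sigma$. By Minkowski's inequality and dominated convergence,
\[
\E_\rho\Big[\Big(\sigma\int_{-b'}^{b'}|\hat\Pi-\hat p|\,\rd\xi\Big)^2\Big]\to0.
\]
If $h=0$, apply \eqref{S2} and then let $b\to\infty$. If $h>0$, take $b'=\pi/d$. At each point $x$ of the coset, Fourier inversion gives
\[
|\Pi(\{x\})-d\,p(x)|\le\frac d{2\pi}\Big(\int_{|\xi|\le\pi/d}|\hat\Pi-\hat p|\,\rd\xi+\int_{|\xi|>\pi/d}|\hat p|\,\rd\xi\Big).
\]
The last integral is exponentially small, and $K$ contains a bounded number of points of the coset.\hfill$\square$

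\subsection{Proof of Lemma \ref{lem_clt}}\label{app_clt}
We drop the index $k$. Let $\tilde A=(A-\E_\rho A)/(\eta\sqrt{\mu_2})$, which has variance $a$ and bounded moments. Since $m=0$, we have $\zeta=n^{-1/2}\sum_i\tilde A_i$. Put $\psi(\xi)=\E_\rho[\e^{\im\tau Z+\im\xi\tilde A/\sqrt n}]$. The expectation in the lemma equals
\[
(2\pi\lambda)^{-1/2}\int\e^{-\xi^2/(2\lambda)}\psi(\xi)^n\,\rd\xi .
\]
The claimed main term is the same integral with $\psi(\xi)^n$ replaced by $\chi^n\e^{\im\xi\beta-a\xi^2/2}$. Both functions have modulus at most $1$, the second by \eqref{beta}. Also $\lambda$ converges to a limit with positive real part. By dominated convergence, it suffices to show that the difference of the two functions tends to zero for each fixed $\xi$.

Let $\delta^2=1-|\chi|^2=\E_\rho|\e^{\im\tau Z}-\chi|^2$. We have
\[
\psi(\xi)=\chi\,\E_\rho[\e^{\im\xi\tilde A/\sqrt n}]+\E_\rho\big[(\e^{\im\tau Z}-\chi)(\e^{\im\xi\tilde A/\sqrt n}-1)\big].
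\]
By the Cauchy--Schwarz inequality, the last term is $O(\delta/\sqrt n)$ and equals $\im\xi\,\E_\rho[\tilde A\e^{\im\tau Z}]/\sqrt n+O(\delta/n)$. Along a subsequence, $n\delta^2$ either tends to infinity or is bounded. In the first case both functions are at most $\exp(-n\delta^2/2+C\sqrt n\,\delta)\to0$ in modulus. In the second case $|\chi|\to1$, $\beta$ is bounded, and
\[
\psi(\xi)=\chi\Big(1+\frac{\im\xi\beta-a\xi^2/2+o(1)}n\Big).
\]
Taking the $n$th power completes the proof.\hfill$\square$

\subsection{Proof of Lemma \ref{lem_mid}}\label{app_mid}
Here $m=0$. Let $X_0=Z-\E_\rho Z$ and $\varsigma^2=n\E_\rho[X_0^2]\sim nv$. Then $c\sqrt n\le\varsigma\le Cn$ and $J\sim1/(\rho\varsigma\sqrt{2\pi})$. Lemma \ref{lem_basic}(a) gives $\E_\rho[\e^{\rho|X_0|/2}]\le C$. Truncating at $8\rho^{-1}\log n$, we obtain
\[
\E_\rho|X_0|^3\le C\rho^{-1}(\log n)\,\E_\rho[X_0^2].
\]
So the Lyapunov ratio $r_n=n\E_\rho|X_0|^3/\varsigma^3$ is at most $C\log n/(\rho\varsigma)$, which tends to zero.

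Let $f$ be the characteristic function of $t$, and let $p$ be the centered normal density with variance $\varsigma^2$. By \cite[Ch.~V, Lemma~1]{petrov},
\[
|f(x/\varsigma)-\e^{-x^2/2}|\le16r_n|x|^3\e^{-x^2/3}\qquad\text{for }|x|\le1/(4r_n).
\]
This covers the frequencies $|\xi|\le c\rho/\log n$. For the remaining $|\xi|\le b=\min\{1,\pi/h\}$, Lemma \ref{lem_basic}(b) gives $|f(\xi)|\le\e^{-cn\xi^2}\le\e^{-c(\log n)^2}$, and the same bound holds for $\hat p$. Hence $\int_{-b}^b|f-\hat p|=o(1/\varsigma)$. By \eqref{S2}, for each fixed $l$ and all large $n$,
\[
\Big|P_\rho[t\in K]-\int_Kp\Big|\le C/\varsigma\qquad\text{for all intervals $K$ of length $l$},
\]
with $C$ independent of $l$. Taking $l=1$ gives $\E_\rho[\e^{-|t-x|/2}]=O(1/\varsigma)=o(J)$.

Now split $[x,\infty)$ into intervals of length $l$. On each of them $\e^{-\rho t}$ varies by a factor $1+o(1)$, so
\[
\e^{\rho x}\Theta(x)=(1+o(1))\int_0^\infty\e^{-\rho y}p(x+y)\,\rd y+O\big(1/(l\rho\varsigma)\big).
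\]
The integral is asymptotic to $J$, because $x/\varsigma\to0$ and $\rho\varsigma\to\infty$. Letting $l\to\infty$ proves the lemma.\hfill$\square$

\subsection{Proof of Lemma \ref{lem_low}}\label{app_low}
As $\rho\to0$, the law of $Z$ under $P_\rho$ converges weakly to the nondegenerate law of $-L$. So there are fixed bounded intervals $K_1<K_2$, at positive distance from each other, such that $p_j=P_\rho[Z\in K_j]\ge c$.

\emph{The lower bound.}
Let $r=-\E_\rho[Z]\in[0,R]$, $X_0=Z+r$ and $t_0=t-nm\le t$. The two intervals give $\E_\rho|X_0|\ge c(1+r)$. By Jensen's inequality,
\[
\E_\rho[t_0^+]=\tfrac12\E_\rho|t_0|\ge\tfrac12\E_\rho|X_0|\ge c(1+r).
\]
Lemma \ref{lem_basic}(a) gives $\E_\rho[(t_0^+)^2]\le Cn^2(1+r)^2$. By the Cauchy--Schwarz inequality, $P_\rho[t\ge0]\ge cn^{-2}$. This settles the case $\rho=0$.

Let $\rho>0$, so that $t=t_0$, and put $y=40\rho^{-1}\log n$. Since $\e^{-\rho y}=n^{-40}$, it suffices to show $P_\rho[0\le t\le y]\ge cn^{-8}$. We may assume $P_\rho[t>y]\ge cn^{-2}$, as otherwise there is nothing to prove. Then $\E_\rho[t^-]=\E_\rho[t^+]\ge cn^{-2}y$ and $\E_\rho[t^2]\le Cn\rho^{-2}$. Hence $P_\rho[t<0]\ge cn^{-5}$.

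Replace the summands of $t$ one at a time by independent copies. This gives variables $t^{(0)},\dots,t^{(n)}$, each distributed as $t$, with $t^{(0)}$ independent of $t^{(n)}$. With probability at least $cn^{-7}$ we have $t^{(0)}<0\le t^{(n)}$. Since $\E_\rho[\e^{\rho|X_0|/2}]\le C$, the probability that some step exceeds $y$ is at most $Cn\e^{-\rho y/4}=Cn^{-9}$. So with probability at least $cn^{-7}$, one of $t^{(1)},\dots,t^{(n)}$ lies in $[0,y]$. The union bound gives the claim.

\emph{The shift.}
We use a perturbative coupling in the spirit of Chatterjee \cite{chatterjee}. Let $l=(\log n)^2$. Independently for each $i$ with $Z_i\in K_1$, with probability $l/n$ replace $Z_i$ by a sample from the law of $Z$ conditioned on $K_2$. Call the new sum $t'$. The number of replacements is binomial with mean $p_1l$. So $2x\le t'-t\le Cl$ except with probability at most $\e^{-cl}$. Since $\rho l\to0$,
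\[
\Theta(-x)\le(1+o(1))\,\E[\e^{-\rho t'};\,t'\ge x]+C\e^{-cl}.
\]
Each new summand has density $1+(l/n)g$ with respect to the old law, where $g=(p_1/p_2)\one_{K_2}-\one_{K_1}$ is bounded and has mean zero. The joint density is at most $\exp((l/n)\sum_ig(Z_i))\le\e^{Cl}$. By Hoeffding's inequality, $\sum_ig(Z_i)\le n^{2/3}$ except with probability at most $\e^{-cn^{1/3}}$. Therefore
\[
\E[\e^{-\rho t'};\,t'\ge x]\le\e^{ln^{-1/3}}\Theta(x)+\e^{Cl-cn^{1/3}},
\]
which completes the proof.\hfill$\square$

\end{document}
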